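\documentclass{amsart}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newcommand{\sym}{\mathrm{sym}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\HH}{\mathbb{H}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The $L^4$-norm of holomorphic cusp forms via Selberg's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bound $k^{1/3+\varepsilon}$, due to Blomer, Khan and Young, for the fourth moment of a holomorphic Hecke cusp form $f$ of weight $k$. Since $f^2$ is the Shimura lift of $f(4z)\theta(z)$, Parseval's identity in weight $k+1/2$ can replace both Watson's formula and the mean value theorem for degree 6 $L$-functions in the original proof. As in that proof, the Weyl bound for degree 2 $L$-functions is quoted. The restriction bound for the vertical geodesic also follows.
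\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be even, let $S_k$ be the space of cusp forms of weight $k$ for $\Gamma = SL_2(\mathbb{Z})$, and let $B_k$ be its basis of Hecke eigenforms with first Fourier coefficient $1$. For $f \in B_k$ put
\begin{displaymath}
  F(z) = \frac{y^{k/2} f(z)}{\|f\|}, \qquad \|f\|^2 = \int_{\Gamma \backslash \HH} |f(z)|^2 y^k \, d\mu, \qquad d\mu = \frac{dx \, dy}{y^2}.
\end{displaymath}
Then $|F|$ is a function on $\Gamma \backslash \HH$ with $\|F\|_2 = 1$, and its higher norms measure how much the mass of $f$ can concentrate. This mass equidistributes as $k \to \infty$ \cite{HS}. Nevertheless $\|F\|_\infty = k^{1/4+o(1)}$ \cite{X}, so interpolation yields no more than $\|F\|_4^4 \ll k^{1/2+\varepsilon}$. The aim of this note is a short proof of the following theorem of Blomer, Khan and Young \cite[Theorem 1.1]{BKY}.

\begin{theorem}\label{thm1}
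For every $\varepsilon > 0$ and every $f \in B_k$,
\begin{displaymath}
  \|F\|_4^4 \ll_\varepsilon k^{1/3+\varepsilon}.
\end{displaymath}
\end{theorem}

It is conjectured in \cite{BKY} that $\|F\|_4^4$ tends to $6/\pi$. Khan \cite{Kh} has evaluated the fourth moment on average over forms and weights, and Zenz \cite{Ze} has shown that it is bounded under the generalized Riemann hypothesis. For Maa{\ss} forms the essentially optimal bound is due to Ki \cite{Ki}, and a recent preprint of Zhu \cite{Zh} gives an asymptotic formula. For an individual holomorphic form, Theorem \ref{thm1} appears still to be the best unconditional result (cf.\ \cite{GL}), and we know of no earlier proof other than the original one.

That proof has three steps. First, Watson's formula \cite{Wat} expresses $\|F\|_4^4$ as a weighted average of $L(1/2, g) L(1/2, \sym^2 f \times g)$ over $g \in B_{2k}$. Second, the factor $L(1/2,g)$ is taken out by Peng's bound $L(1/2,g) \ll k^{1/3+\varepsilon}$ \cite{Pe}. Third, the average of the degree 6 factor is shown to be $O(k^\varepsilon)$. The third step \cite[Theorem 1.4]{BKY} is the core of the argument. It requires an approximate functional equation, the Petersson formula, Voronoi summation on $GL(3)$, and a stationary phase analysis of the resulting integral transform.

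We keep the second step and replace the other two by the following statement. For $g \in B_{2k}$ write $G = y^k g/\|g\|$, and let $\langle F^2, G \rangle = \int_{\Gamma \backslash \HH} F^2 \overline{G} \, d\mu$.

\begin{theorem}\label{thm2}
For each $f \in B_k$ there are numbers $\omega_f(g) \geq 0$, indexed by $g \in B_{2k}$, such that
\begin{equation}\label{period}
  |\langle F^2, G \rangle|^2 = \frac{\pi}{2 L(1, \sym^2 f)} \, \omega_f(g) \, L(1/2, g)
\end{equation}
and
\begin{equation}\label{mean}
  \sum_{g \in B_{2k}} \omega_f(g) \ll (\log k)^5.
\end{equation}
\end{theorem}

Up to normalization, the $\omega_f(g)$ are the squared coordinates of the single form $f(4z)\theta(z)$ in an orthonormal basis of weight $k+1/2$, where $\theta$ is Jacobi's theta function. Their sum is therefore an integral of $|F|^2$ against $y^{1/2}|\theta|^2$, which can be estimated trivially. No $L$-function of degree 6 or 8 occurs, and no oscillatory sum or integral has to be estimated.

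Besides textbook facts, Theorem \ref{thm2} uses the Kohnen--Zagier formula with the Shimura correspondence that underlies it, Deligne's bound, and the lower bound for $L(1, \sym^2 f)$. Peng's theorem is added only to pass to Theorem \ref{thm1}. Each of these four results is also an input to the proof in \cite{BKY}, where the first supplies the non-negativity of $L(1/2,g)$. They are stated in Section \ref{sec2}.

The same weights give a second result of Blomer, Khan and Young \cite[Theorem 1.7]{BKY}.

\begin{corollary}\label{cor}
For every $\varepsilon > 0$ and every $f \in B_k$,
\begin{displaymath}
  \mathcal{I} := \int_0^\infty |F(iy)|^2 \, \frac{dy}{y} \ll_\varepsilon k^{1/4+\varepsilon}.
\end{displaymath}
\end{corollary}

The ideas combined here have earlier sources. The computation of the Shimura lift of $f(4z)\theta(z)$ is an unpublished observation of Selberg, recorded and extended by Cipra \cite{Ci}. See \cite{Wan} for versions in the plus space, and \cite{KZ} for the analogue with Eisenstein series. Related identities between triple products and periods of half-integral weight are due to Ichino \cite{Ic} and Bir\'o \cite{Bi}. Closest to our argument is the work of Nelson \cite{Ne1, Ne2}, who controls triple product periods through the $L^2$-norm of a cusp form multiplied by $\theta$. In particular, \cite[\S 2]{Ne2} combines such an identity with Bessel's inequality and the growth of $\theta$ at the cusps to bound a quantum variance in the level aspect. What we add is the application to the $L^4$-norm in the weight aspect, where this device disposes of the whole mean value problem.

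\section{Period and spectral formulae}\label{sec2}

We state the results to be quoted, prove \eqref{period}, and deduce Theorem \ref{thm1} from Theorem \ref{thm2}. The estimate \eqref{mean} is proved in Section \ref{sec3}.

\subsection{Hecke eigenforms}
Write $e(z) = e^{2\pi i z}$, and for $f \in B_k$ let
\begin{displaymath}
  f(z) = \sum_{n \geq 1} a_f(n) e(nz), \qquad a_f(n) = \lambda_f(n) n^{(k-1)/2}, \qquad L(s,f) = \sum_{n \geq 1} \frac{\lambda_f(n)}{n^s}.
\end{displaymath}
The coefficients are real. They satisfy the Hecke relation
\begin{equation}\label{hecke}
  a_f(m) a_f(n) = \sum_{d \mid (m,n)} d^{k-1} a_f\Bigl(\frac{mn}{d^2}\Bigr)
\end{equation}
and Deligne's bound $|\lambda_f(n)| \leq \tau(n)$ \cite{De}, where $\tau$ is the divisor function. We also need
\begin{equation}\label{norm}
  \|f\|^2 = \frac{2}{\pi} \frac{\Gamma(k)}{(4\pi)^k} L(1, \sym^2 f), \qquad L(1, \sym^2 f) \gg \frac{1}{\log k}.
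\end{equation}
The equality is Rankin's classical formula, and the inequality is due to Hoffstein--Lockhart and Goldfeld--Hoffstein--Lieman \cite{HL}. Finally, Peng's theorem \cite[Theorem 3.1.1]{Pe} (see also \cite{Fr}) states that
\begin{equation}\label{peng}
  \sum_{g \in B_{2k}} L(1/2, g)^3 \ll_\varepsilon k^{1+\varepsilon}.
\end{equation}

\subsection{The Kohnen--Zagier formula}
Let $\theta(z) = \sum_{r \in \mathbb{Z}} e(r^2 z)$. Recall that $k$ is even. Kohnen's space $S^+_{k+1/2}$ consists of the cusp forms $h(z) = \sum_{n \geq 1} c_h(n) e(nz)$ on $\Gamma_0(4)$ that satisfy
\begin{displaymath}
  h(\gamma z) = (cz+d)^k \, \frac{\theta(\gamma z)}{\theta(z)} \, h(z), \qquad \gamma = \begin{pmatrix} a & b \\ c & d \end{pmatrix} \in \Gamma_0(4),
\end{displaymath}
and have $c_h(n) = 0$ for $n \equiv 2, 3 \pmod 4$. Its inner product is
\begin{displaymath}
  \langle h_1, h_2 \rangle = \frac16 \int_{\Gamma_0(4) \backslash \HH} h_1(z) \overline{h_2(z)} \, y^{k+1/2} \, d\mu.
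\end{displaymath}
The Shimura lift is the linear map
\begin{displaymath}
  (\Sh \, h)(z) = \sum_{l \geq 1} \Bigl( \sum_{d \mid l} d^{k-1} c_h(l^2/d^2) \Bigr) e(lz).
\end{displaymath}
By \cite[Theorem 1]{Ko} and \cite[Theorem 1]{KZ}, both taken with discriminant $D=1$, the space $S^+_{k+1/2}$ has an orthonormal basis $\{h_g : g \in B_{2k}\}$ such that
\begin{equation}\label{KZ}
  \Sh \, h_g = c_{h_g}(1) \, g, \qquad |c_{h_g}(1)|^2 \, \|g\|^2 = \frac{\Gamma(k)}{\pi^k} L(1/2, g).
\end{equation}
In particular $L(1/2,g) \geq 0$.

\subsection{Selberg's identity}

\begin{lemma}[Selberg]\label{selberg}
Let $f \in B_k$ and $h(z) = f(4z)\theta(z)$. Then $h \in S^+_{k+1/2}$ and $\Sh \, h = f^2$.
\end{lemma}

\begin{proof}
The function $f(4z)$ is a cusp form of weight $k$ on $\Gamma_0(4)$, and $\theta$ is holomorphic at the cusps. So $h$ is a cusp form with the required transformation law. Its coefficients are
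\begin{displaymath}
  c_h(N) = \sum_{\substack{u \geq 1, \ r \in \mathbb{Z} \\ 4u + r^2 = N}} a_f(u),
\end{displaymath}
and they vanish for $N \equiv 2, 3 \pmod 4$. The solutions of $4u + r^2 = l^2$ are parametrized bijectively by $u = mn$, $r = m-n$, where $m, n \geq 1$ and $m+n = l$. Hence $c_h(l^2) = \sum_{m+n=l} a_f(mn)$, and \eqref{hecke} gives
\begin{displaymath}
  \sum_{d \mid l} d^{k-1} c_h(l^2/d^2) = \sum_{m+n=l} \ \sum_{d \mid (m,n)} d^{k-1} a_f\Bigl(\frac{mn}{d^2}\Bigr) = \sum_{m+n=l} a_f(m) a_f(n).
\end{displaymath}
This is the $l$-th coefficient of $f^2$.
\end{proof}

With $h$ as in the lemma, define
\begin{equation}\label{omega}
  \omega_f(g) = \frac{4^k}{\|f\|^2} \, |\langle h, h_g \rangle|^2.
\end{equation}
Applying $\Sh$ to the expansion $h = \sum_g \langle h, h_g \rangle h_g$, we find
\begin{displaymath}
  f^2 = \sum_{g \in B_{2k}} \langle h, h_g \rangle \, c_{h_g}(1) \, g.
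\end{displaymath}
The forms $g \in B_{2k}$ are orthogonal, so \eqref{KZ} yields
\begin{displaymath}
  |\langle F^2, G \rangle|^2 = \frac{|\langle h, h_g \rangle|^2 \, |c_{h_g}(1)|^2 \, \|g\|^2}{\|f\|^4} = \frac{\Gamma(k)}{(4\pi)^k \|f\|^2} \, \omega_f(g) \, L(1/2, g).
\end{displaymath}
By \eqref{norm}, this is \eqref{period}.

\begin{proof}[Proof of Theorem \ref{thm1}]
The functions $G$ form an orthonormal basis of the space $y^k S_{2k}$, which contains $F^2$. Theorem \ref{thm2} and the lower bound in \eqref{norm} therefore give
\begin{displaymath}
  \|F\|_4^4 = \frac{\pi}{2L(1, \sym^2 f)} \sum_{g \in B_{2k}} \omega_f(g) L(1/2, g) \ll (\log k)^6 \max_{g \in B_{2k}} L(1/2, g).
\end{displaymath}
The terms in \eqref{peng} are non-negative, so the maximum is $O_\varepsilon(k^{1/3+\varepsilon})$.
\end{proof}

\section{A mean value of theta periods}\label{sec3}

We now prove \eqref{mean}, which completes the proof of Theorems \ref{thm2} and \ref{thm1}. All implied constants in this section are absolute.

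Put $\Theta(z) = y^{1/2} |\theta(z)|^2$, a $\Gamma_0(4)$-invariant function. Then
\begin{displaymath}
  y^{k+1/2} |h(z)|^2 = 4^{-k} \|f\|^2 \, |F(4z)|^2 \, \Theta(z),
\end{displaymath}
so \eqref{omega} and Parseval's identity show that
\begin{displaymath}
  \sum_{g \in B_{2k}} \omega_f(g) = \frac{4^k}{\|f\|^2} \langle h, h \rangle = \frac16 \int_{\Gamma_0(4) \backslash \HH} |F(4z)|^2 \, \Theta(z) \, d\mu.
\end{displaymath}
The involution $z \mapsto -1/(4z)$ normalizes $\Gamma_0(4)$ and preserves $\mu$. It leaves $\Theta$ unchanged, because $\theta(-1/(4z)) = (-2iz)^{1/2} \theta(z)$, and it turns $|F(4z)|$ into $|F(-1/z)| = |F(z)|$. Let $\mathcal{D}$ be the standard fundamental domain for $\Gamma$, and let $\gamma_1, \dots, \gamma_6$ represent $\Gamma_0(4) \backslash \Gamma$. We obtain
\begin{equation}\label{mass}
  \sum_{g \in B_{2k}} \omega_f(g) = \frac16 \sum_{j=1}^6 \int_{\mathcal{D}} |F(z)|^2 \, \Theta(\gamma_j z) \, d\mu.
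\end{equation}

The weight one form $\theta^2$ is holomorphic at the cusps. Thus, if $(c_j, d_j)$ is the bottom row of $\gamma_j$, the function $(c_j z + d_j)^{-1} \theta(\gamma_j z)^2$ is bounded on $\mathcal{D}$. Equivalently, $\Theta(\gamma_j z) \ll y^{1/2}$ on $\mathcal{D}$. Let $\delta = 1/\log k$, and note that $0 < \delta < 1$ since $k \geq 12$. On $\mathcal{D}$ we have $y \geq \sqrt{3}/2$, and hence $y^{1/2} \ll y^{1+\delta}$. Enlarging $\mathcal{D}$ to the strip $|x| \leq 1/2$ and inserting the Fourier expansion of $f$, we see that \eqref{mass} is
\begin{displaymath}
  \ll \int_0^\infty \int_{-1/2}^{1/2} |F(z)|^2 \, y^{1+\delta} \, \frac{dx \, dy}{y^2} = \frac{\Gamma(k+\delta)}{(4\pi)^{k+\delta} \|f\|^2} \sum_{n \geq 1} \frac{\lambda_f(n)^2}{n^{1+\delta}}.
\end{displaymath}
Since $\Gamma(k+\delta) \leq k^\delta \Gamma(k) \ll \Gamma(k)$, the factor in front of the sum is $O(\log k)$ by \eqref{norm}. By Deligne's bound the sum is at most
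\begin{displaymath}
  \sum_{n \geq 1} \frac{\tau(n)^2}{n^{1+\delta}} \leq \zeta(1+\delta)^4 \ll (\log k)^4.
\end{displaymath}
This proves \eqref{mean}. \qed

\medskip

\textbf{Remark.} The following comparison is not used in any proof. Setting \eqref{period} against Watson's formula, as stated in \cite[\S 2.3]{BKY}, one finds that
\begin{displaymath}
  \omega_f(g) = \frac{\pi^2}{2k-1} \cdot \frac{L(1/2, \sym^2 f \times g)}{L(1, \sym^2 f) L(1, \sym^2 g)} \qquad \text{whenever } L(1/2, g) \neq 0.
\end{displaymath}
So \eqref{mass} accounts for every term of the mean value in \cite[Theorem 1.4]{BKY} that contributes to $\|F\|_4^4$. That theorem also covers forms with $L(1/2,g) = 0$ and weights near $2k$, which we neither need nor treat.

\section{A geodesic restriction problem}

To prove Corollary \ref{cor} we follow \cite[\S 7]{BKY}, with Theorem \ref{thm2} as the input. As $F(iy)$ is real,
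\begin{displaymath}
  \mathcal{I} = \int_0^\infty F(iy)^2 \, \frac{dy}{y} = \sum_{g \in B_{2k}} \langle F^2, G \rangle \int_0^\infty G(iy) \, \frac{dy}{y}.
\end{displaymath}
Hecke's integral representation, \eqref{norm} in weight $2k$, and Stirling's formula give
\begin{displaymath}
  \int_0^\infty G(iy) \, \frac{dy}{y} = \frac{\Gamma(k) L(1/2, g)}{(2\pi)^k \|g\|} \ll k^\varepsilon \, \frac{2^k \Gamma(k)}{\Gamma(2k)^{1/2}} \, L(1/2, g) \ll k^{-1/4+\varepsilon} L(1/2, g).
\end{displaymath}
By \eqref{period} and \eqref{norm} we have $|\langle F^2, G \rangle| \ll k^{\varepsilon} \omega_f(g)^{1/2} L(1/2,g)^{1/2}$. The Cauchy--Schwarz inequality now shows that
\begin{displaymath}
  \mathcal{I} \ll k^{-1/4+2\varepsilon} \Bigl( \sum_{g \in B_{2k}} \omega_f(g) \Bigr)^{1/2} \Bigl( \sum_{g \in B_{2k}} L(1/2, g)^3 \Bigr)^{1/2},
\end{displaymath}
and the corollary follows from \eqref{mean} and \eqref{peng}. \qed

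\begin{thebibliography}{BKY}

\bibitem[Bi]{Bi} A. Bir\'o, \emph{A relation between triple products of weight $0$ and weight $1/2$ cusp forms}, Israel J. Math. \textbf{182} (2011), 61--101.

\bibitem[BKY]{BKY} V. Blomer, R. Khan and M. Young, \emph{Distribution of mass of holomorphic cusp forms}, Duke Math. J. \textbf{162} (2013), 2609--2644; arXiv:1203.2573.

\bibitem[Ci]{Ci} B. Cipra, \emph{On the Shimura lift, apr\`es Selberg}, J. Number Theory \textbf{32} (1989), 58--64.

\bibitem[De]{De} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem[Fr]{Fr} D. Frolenkov, \emph{The cubic moment of automorphic $L$-functions in the weight aspect}, J. Number Theory \textbf{207} (2020), 247--281.

\bibitem[GL]{GL} C. Guo and L. Li, \emph{On the $L^6$-norm of holomorphic Hecke eigenforms}, arXiv:2608.02234.

\bibitem[HL]{HL} J. Hoffstein and P. Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, with an appendix by D. Goldfeld, J. Hoffstein and D. Lieman, Ann. of Math. (2) \textbf{140} (1994), 161--181.

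\bibitem[HS]{HS} R. Holowinsky and K. Soundararajan, \emph{Mass equidistribution for Hecke eigenforms}, Ann. of Math. (2) \textbf{172} (2010), 1517--1528.

\bibitem[Ic]{Ic} A. Ichino, \emph{Pullbacks of Saito--Kurokawa lifts}, Invent. Math. \textbf{162} (2005), 551--647.

\bibitem[Kh]{Kh} R. Khan, \emph{The average of $L^4$-norms of holomorphic cusp forms}, arXiv:1210.0740.

\bibitem[Ki]{Ki} H. Ki, \emph{$L^4$-norms and sign changes of Maass forms}, preprint, 2023.

\bibitem[Ko]{Ko} W. Kohnen, \emph{Modular forms of half-integral weight on $\Gamma_0(4)$}, Math. Ann. \textbf{248} (1980), 249--266.

\bibitem[KZ]{KZ} W. Kohnen and D. Zagier, \emph{Values of $L$-series of modular forms at the center of the critical strip}, Invent. Math. \textbf{64} (1981), 175--198.

\bibitem[Ne1]{Ne1} P. Nelson, \emph{Subconvex equidistribution of cusp forms: reduction to Eisenstein observables}, Duke Math. J. \textbf{168} (2019), 1665--1722.

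\bibitem[Ne2]{Ne2} P. Nelson, \emph{Bounds for twisted symmetric square $L$-functions via half-integral weight periods}, arXiv:1912.06004.

\bibitem[Pe]{Pe} Z. Peng, \emph{Zeros and central values of automorphic $L$-functions}, Ph.D. thesis, Rutgers University, 2001.

\bibitem[Wan]{Wan} W. Wang, \emph{Shimura lift of Rankin--Cohen brackets of eigenforms and theta series}, arXiv:2406.14254.

\bibitem[Wat]{Wat} T. Watson, \emph{Rankin triple products and quantum chaos}, Ph.D. thesis, Princeton University, 2002.

\bibitem[X]{X} H. Xia, \emph{On $L^\infty$ norms of holomorphic cusp forms}, J. Number Theory \textbf{124} (2007), 325--327.

\bibitem[Ze]{Ze} P. Zenz, \emph{Sharp bound for the fourth moment of holomorphic Hecke cusp forms}, arXiv:2108.13868.

\bibitem[Zh]{Zh} T. Zhu, \emph{The random wave conjecture for the fourth moment of Hecke--Maass forms}, arXiv:2612.39693.

\end{thebibliography}

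\end{document}
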